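\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\nilrad}{\mathfrak n}
\newcommand{\complex}{\mathbf C}
\newcommand{\ideal}{\mathcal I}
\newcommand{\ideals}{\mathfrak{Id}}
\newcommand{\orbit}{\mathcal O}

\title{A short proof of transitivity for ad-nilpotent ideals in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ad-nilpotent ideal in type $A$ is a space of strictly upper triangular matrices normalized by the upper triangular group. Fenn and Sommers proved that two such ideals with the same associated nilpotent orbit are joined by a sequence of basic moves. This paper gives a short proof of their theorem. We order the ideals lexicographically by their Hessenberg functions and show that the first ideal in each equivalence class is a parabolic nilradical with weakly increasing block sizes. The orbit determines these sizes.
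\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Borel subgroup of a connected reductive group $G$ over $\complex$, and let $\nilrad$ be the Lie algebra of its unipotent radical. An \emph{ad-nilpotent ideal}, or \emph{ideal} for short, is a $B$-stable subspace of $\nilrad$. The ideals form a finite set $\ideals$. For $I\in\ideals$, write $G.I$ for the set of all conjugates of elements of $I$. It is a standard fact that $G.I$ is the closure of one nilpotent orbit $\orbit_I$, the \emph{associated orbit} of $I$ (see \cite{sommers}). Thus $\orbit_I=\orbit_J$ if and only if $G.I=G.J$.

Gerstenhaber \cite{gerstenhaber} and Mizuno \cite{mizuno} used ideals to determine the closure order on nilpotent orbits. Among the operations in \cite{mizuno} that change $I$ without changing $\orbit_I$ is the \emph{basic move}, which deletes one root space (see Definition \ref{basicmove}). Fenn and Sommers \cite{FS} proved that in type $A$ no other operation is needed: basic moves connect all ideals with a given associated orbit. They applied this to the cohomology of vector bundles on $G/B$ and to cells in the affine Weyl group. Our purpose is to give a simpler proof of their result, which is Theorem \ref{thmA} below.

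The proof in \cite[Sections 3 and 4]{FS} has three stages. First, a series of lemmas on staircases of minimal roots, followed by an induction on the rank, connects each ideal to the nilradical of a parabolic subalgebra. Next, the blocks of the parabolic are permuted. Finally, the classes are counted against the nilpotent orbits. We keep parabolic nilradicals as the representatives, but replace the first two stages by one extremal argument (Lemma \ref{key}), which produces the blocks already sorted. A computation of ranks then replaces the count.

Apart from \cite{FS}, the closest earlier work is that of Abreu and Nigro \cite{AN}. They showed that a function on Hessenberg functions which obeys the modular law of Guay-Paquet \cite{GP} is determined by its values on those that correspond to parabolic nilradicals. Precup and Sommers \cite{PS} interpreted that law in terms of ideals. We borrow from the algorithm in \cite[Section 2]{AN} the idea of recognizing nilradicals by the inequalities in Lemma \ref{key}(a), and of working on the fiber of the first value where they fail. The steps of that algorithm are linear relations among three ideals, whose orbits need not agree. Here we use a sequence of basic moves instead. It passes through a staircase, a shape that also occurs in \cite{FS}. No result of either paper is assumed; beyond linear algebra, we use only the standard fact in the first paragraph.

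\section{Basic move}

Choose a maximal torus $T\subset B$, and let $\Phi^+$ and $\Pi$ be the resulting sets of positive and simple roots. Write $s_\alpha$ for the reflection in $\alpha\in\Pi$. An ideal $I$ is the sum of the root spaces that it contains, and we write $\ideal\subset\Phi^+$ for the corresponding set of roots. The sets that arise, called \emph{root ideals}, are those that are closed upward in the usual partial order on $\Phi^+$.

\begin{defn}[\cite{FS}]\label{basicmove}
Let $I,J\in\ideals$, and suppose that the root ideal of $J$ is $\ideal\setminus\{\beta\}$, where $\beta$ is a (necessarily minimal) root of $\ideal$. Then $I$ and $J$ are related by a \emph{basic move} if some $\alpha\in\Pi$ satisfies
$$s_\alpha(\ideal)=\ideal \quad\text{and}\quad \langle\beta,\alpha^\vee\rangle=-1.$$
We write $\sim$ for the equivalence relation on $\ideals$ generated by basic moves.
\end{defn}

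The theorem to be proved is the following.

\begin{thm}[Fenn--Sommers]\label{thmA}
In type $A_n$, two ideals $I$ and $J$ satisfy $I\sim J$ if and only if $\orbit_I=\orbit_J$.
\end{thm}

\section{Preliminaries}

For the rest of the paper $G=GL_{n+1}(\complex)$, with $B$ upper triangular and $T$ diagonal. The root $e_a-e_b$ corresponds to the matrix entry $(a,b)$. The simple roots are $\alpha_p=e_p-e_{p+1}$ for $1\le p\le n$, and $s_p:=s_{\alpha_p}$ exchanges the indices $p$ and $p+1$.

A \emph{Hessenberg function} is a weakly increasing map $h$ from $\{1,\dots,n+1\}$ to itself with $h(a)\ge a$ for all $a$. These functions are in bijection with root ideals by
$$\ideal_h=\{e_a-e_b \mid b>h(a)\},$$
and we transfer the relation $\sim$ to them. For $1\le p\le n$, call $h$ \emph{$p$-stable} if $h(p)=h(p+1)$ and $p$ is not a value of $h$. In that case the condition $b>h(a)$ is unaffected by applying $s_p$ to $a$ or to $b$, so $s_p(\ideal_h)=\ideal_h$.

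We will use the basic move in the following form.

\begin{lem}\label{move}
Let $h$ be a Hessenberg function with $h(k)<h(k+1)$, and let $h'$ be the Hessenberg function obtained by adding $1$ to $h(k)$. If $h$ is $(k-1)$-stable or $(h(k)+1)$-stable, then $h\sim h'$.
\end{lem}

\begin{proof}
We have $\ideal_{h'}=\ideal_h\setminus\{\beta\}$ with $\beta=e_k-e_{h(k)+1}$, and $\langle\beta,\alpha_p^\vee\rangle=-1$ when $p=k-1$ or $p=h(k)+1$.
\end{proof}

Two easy facts about orbits are also needed. Both are well known, and we include the proofs.

\begin{lem}\label{invariance}
If $I\sim J$, then $\orbit_I=\orbit_J$.
\end{lem}

\begin{proof}
We may take $I$, $J$, $\beta$ and $\alpha=\alpha_p$ as in Definition \ref{basicmove}. Since $I$ is stable under $B$ and $s_p$, it is stable under the copy of $GL_2$ acting on the coordinates $p$ and $p+1$. Either $\beta=e_{p+1}-e_b$ with $b>p+1$, or $\beta=e_a-e_p$ with $a<p$. Conjugating $X\in I$ by $A\in GL_2$ multiplies the column $(X_{p,b},X_{p+1,b})^t$ by $A$ in the first case, and the row $(X_{a,p},X_{a,p+1})$ by $A^{-1}$ in the second. A suitable $A$ therefore makes the $\beta$-entry zero, and so carries $X$ into $J$. Hence $G.I=G.J$.
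\end{proof}

For a composition $c=(c_1,\dots,c_r)$ of $n+1$, let $\nilrad_c$ be the ideal of strictly block upper triangular matrices with block sizes $c_1,\dots,c_r$. These are the parabolic nilradicals.

\begin{lem}\label{ranks}
If $c$ and $d$ are weakly increasing compositions and $\orbit_{\nilrad_c}=\orbit_{\nilrad_d}$, then $c=d$.
\end{lem}

\begin{proof}
Write $\complex^{n+1}=U_1\oplus\dots\oplus U_r$ according to the blocks of $c$. For $X\in\nilrad_c$, the image of $X^k$ lies in $U_1\oplus\dots\oplus U_{r-k}$, which is read as $0$ if $k\ge r$. Since $c$ is weakly increasing, we can choose $X$ to map $U_s$ onto $U_{s-1}$ for all $s>1$, and then the image is this whole space. So the largest rank of $X^k$ for $X\in G.\nilrad_c$ is $c_1+\dots+c_{r-k}$. These numbers, for $k\ge0$, determine $c$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

Call a Hessenberg function $h$ \emph{reduced} if $(h(1),\dots,h(n+1))$ is lexicographically smallest in its equivalence class. Every class contains a reduced function.

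\begin{lem}\label{key}
Let $h$ be reduced, let $v\le n$ be a value of $h$, and write $h^{-1}(v)=\{i,i+1,\dots,j\}$. Then
\begin{enumerate}
\item[(a)] $h(v)<h(v+1)$;
\item[(b)] if $j=v$, then $j-i+1\le h(v+1)-v$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $j\le v<h(j+1)$. We use induction on $v$. Each $u$ with $i\le u<j$ satisfies $u<v$ and $h(u)=h(u+1)$. So (a) for smaller values shows that none of $i,\dots,j-1$ is a value of $h$.

Start with $g=h$, and repeat the following step for as long as possible:
\begin{center}
choose $k$ with $i<k\le j$ and $g(k-1)=g(k)<g(k+1)$, and add $1$ to $g(k)$.
\end{center}
The values so created exceed $v$, so none of $i,\dots,j-1$ ever becomes a value of $g$. Hence $g$ is $(k-1)$-stable before each step, and Lemma \ref{move} gives $g\sim h$ throughout. The process stops because the values are bounded by $n+1$.

The final $g$ satisfies $g\ge h$ pointwise and agrees with $h$ outside $\{i+1,\dots,j\}$. As no further step is possible, $g(k)<g(k+1)$ implies $g(k-1)<g(k)$ for $i<k\le j$. Therefore
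\begin{equation}\label{stair}
g(k)<g(k+1)\ \Longrightarrow\ g(i)<g(i+1)<\dots<g(k+1) \qquad (i\le k\le j).
\end{equation}
Since $g(i)=v<g(j+1)$, this applies to at least one $k$. Thus $g(i)<g(i+1)$, and $g$ takes the value $v$ only at $i$.

Suppose that $g(v)=g(v+1)$. Then $v\ne i$, so $v>i$. Lowering $g(i)$ from $v$ to $v-1$ therefore gives a Hessenberg function $f$. It omits the value $v$ and has $f(v)=f(v+1)$, so it is $v$-stable. As $v=f(i)+1$, Lemma \ref{move} with $k=i$ gives $f\sim g\sim h$. But $f$ agrees with $h$ before $i$ and $f(i)<h(i)$, which is impossible because $h$ is reduced.

Hence $h(v)\le g(v)<g(v+1)=h(v+1)$, which proves (a). If $j=v$, then \eqref{stair} applies with $k=j$ and gives $v=g(i)<\dots<g(j+1)=h(v+1)$. This chain has $j-i+1$ strict inequalities, which proves (b).
\end{proof}

\begin{prop}\label{normalform}
If $h$ is reduced, then its ideal is $\nilrad_c$ for a weakly increasing composition $c$.
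\end{prop}

\begin{proof}
Let $v_1<\dots<v_r=n+1$ be the values of $h$, and put $v_0=0$ and $c_s=v_s-v_{s-1}$. There are exactly $r-1$ indices $k$ with $h(k)<h(k+1)$, and by Lemma \ref{key}(a) they are $v_1,\dots,v_{r-1}$. Thus $h^{-1}(v_s)=\{v_{s-1}+1,\dots,v_s\}$ for all $s$, which says that the ideal of $h$ is $\nilrad_c$. For $s<r$, Lemma \ref{key}(b) with $v=v_s$ reads $c_s\le c_{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
One direction is Lemma \ref{invariance}. For the other, let $\orbit_I=\orbit_J$. By Proposition \ref{normalform}, $I\sim\nilrad_c$ and $J\sim\nilrad_d$ with $c$ and $d$ weakly increasing. These nilradicals have the same orbit by Lemma \ref{invariance}, so $c=d$ by Lemma \ref{ranks}. Hence $I\sim J$.
\end{proof}

\begin{exam}
The argument also finds the moves. Applied at the smallest value $v$ for which (a) or (b) fails, the proof of Lemma \ref{key} turns a Hessenberg function into a lexicographically smaller one, and this can be repeated. Write each function as the word of its values. In $A_5$, the function $355666$ fails (a) at $v=5$, and we obtain
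$$355666\sim356666\sim346666\sim246666\sim236666\sim226666,$$
ending at $\nilrad_{(2,4)}$. In $A_4$, the function $33355$ of $\nilrad_{(3,2)}$ fails (b) at $v=3$, and the same procedure sorts its blocks:
$$33355\sim33455\sim34455\sim34555\sim24555\sim23555\sim22555.$$
\end{exam}

\end{document}
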